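\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\V{\mathbb V}\def\W{\mathbb W}
\def\g{\mathfrak g}\def\p{\mathfrak p}
\def\so{\mathfrak{so}}\def\gl{\mathfrak{gl}}
\def\cU{\mathcal U}\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\half{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}

\title{Several Dirac operators beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

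\section{Preface}

The \emph{Dirac operator in $k$ variables} assigns to a spinor valued function
$f$ on $(\R^n)^k$ the $k$ functions $D_if=\sum_j e_j\cdot\partial_{ij}f$.
For $n=2$ it is essentially the operator $\bar\partial$ on $\C^k$, which is
resolved by the Dolbeault complex. A basic problem of Clifford analysis is to
find the corresponding resolution of $D=(D_1,\ldots,D_k)$ for all $k$ and $n$.
The answer is classical for $n=4$, and the cases of few variables were
studied by computer algebra (\cite{Baston,CSSS,SSSV}).

Franek \cite{Fr1} showed that $D$ descends from an invariant operator on the
homogeneous space $G/P$ of a parabolic geometry, with $G=\Spin(n+k,k)$. He
proposed to continue it by operators dual to homomorphisms of
\emph{generalized Verma modules} (GVM's), arranged in a graph $S_k$ with $2^k$
vertices. For odd $n$ he proved that these homomorphisms exist (see also
\cite{Fr2}). For even $n$ in the \emph{stable range} $k\le n/2$, he
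conjectured the existence of the second order ones and proved it for $k=2$.

For even $n$ in the stable range, Sala\v c proved this conjecture. He also
showed that the operators form a formally exact complex, which descends to a
resolution of $D$ (\cite{Sa1,Sa2,Sa3}). In commutative algebra, the module
defined by $D$ was resolved in the stable range, for both parities of $n$, by
Sam and Weyman \cite[\S4]{SW}. Outside the stable range, the Penrose transform
was applied to $(k,n)=(4,6)$ in \cite{Kr} and to $n=4$ in \cite{KS}. Shi and
Wang \cite{ShW} found an elliptic sequence of three operators starting with
$D$ for all $k$ and $n$, and they list the construction of the Dirac complex
in the unstable range as an open problem. The formal exactness of Franek's
sequences in odd dimension is left open in \cite{Sa3}.

We settle these questions for all $k\ge2$ and $n\ge3$. Put
$m=\lceil n/2\rceil$. The answer is given by an explicit graph
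$\Gamma_{k,m}$, which has $2^k$ vertices for $k\le m$ and contains arrows of
order up to $m$ for $k>m$.

\begin{enumerate}
\item The graph $\Gamma_{k,m}$ describes the minimal resolution of $D$. Its
vertices give the irreducible terms, and its arrows are exactly the nonzero
components of the operators. The resolution is elliptic and has length
$kr-\binom r2$, where $r=\min(k,m)$ (Theorems \ref{resolution} and
\ref{arrows}).
\item For every even $n$ and every $k$, this resolution descends from a
formally exact complex of $G$-invariant operators on $G/P$
(Theorem \ref{even}).
\item For every odd $n$ and every $k$, Franek's sequence is a formally exact
complex. It descends to a resolution of $D$ if and only if $k\le(n+1)/2$. For
larger $k$, no $G$-invariant continuation of his first operator does so
(Theorem \ref{odd}).
\item On convex sets, the system $D_iu=f_i$ is solvable exactly under two
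explicit families of conditions. The second family has order $m$ and is
present only for $k>m$ (Theorem \ref{compatibility}).
\end{enumerate}

Exactness on $G/P$ always means exactness on infinite jets, as in \cite{Sa2}.
Exactness on smooth functions is proved for the operators on $(\R^n)^k$.

Our starting point is a Koszul complex on the variety of pure spinors. It is
the one used in \cite[\S4]{SW}, an instance of the Kempf--Lascoux--Weyman
technique \cite{We}, and it is an algebraic counterpart of the Penrose
transform of \cite{Kr,Sa2}. We use it for arbitrary $k$ and over a
noncommutative enveloping algebra. The passage from a free resolution to a
resolution by GVM's follows an idea of Enright and Hunziker \cite{EH}.

Section 2 fixes the notation and lists the tools. The graph is described in
Section 3. In Section 4 we construct the resolution and prove that none of its
arrows vanishes. Section 5 deals with $G$-invariance, first in even and then
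in odd dimension. Section 6 translates the results to differential equations.

\section{Introduction}

\subsection{Gradation and the Dirac modules}
Throughout, $k\ge2$, $n\ge3$ and $m=\lceil n/2\rceil$. Let $E=\C^k$, and let
$V_n=\C^n$ have the orthonormal basis $e_1,\ldots,e_n$. We write $S^\pm$ for
the half-spinor modules; for odd $n$, both symbols mean the spinor module.
The Schur functor of a partition $a$ is denoted by $\Sigma^a$. A
\emph{half-integer} is an element of $\Z+\half$.

The algebra $\g=\so(n+2k,\C)$ has a gradation $\g_{-2}\oplus\dots\oplus\g_2$
with
$$\g_0=\gl(E)\oplus\so(n,\C),\qquad \g_{-1}=E\otimes V_n,\qquad
\g_{-2}=\Lambda^2E,$$
and $[x\otimes v,y\otimes w]=\langle v,w\rangle\,x\wedge y$. Put
$\p=\g_0\oplus\g_1\oplus\g_2$ and $\g_-=\g_{-2}\oplus\g_{-1}$. Weights are
written in the usual basis $\epsilon_i$, with a bar after the $k$-th
coordinate. The weights of $E$ are $-\epsilon_1,\ldots,-\epsilon_k$. Let
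$\delta$ be the half-sum of positive roots,
$w\cdot\nu=w(\nu+\delta)-\delta$, and
$\lambda=[\frac{1-n}2,\ldots,\frac{1-n}2\,|\,\half,\ldots,\half]$. Then
\begin{equation}\label{lambda}
\lambda+\delta=\begin{cases}
[k-\half,\ldots,\half\,|\,m-\half,\ldots,\half],& n=2m,\\
[k-\half,\ldots,\half\,|\,m-1,\ldots,1],& n=2m-1.
\end{cases}
\end{equation}
When a $\GL(E)\times\Spin(n)$-module is used to induce a GVM, we twist it by
the character $[\frac{1-n}2,\ldots,\frac{1-n}2\,|\,0,\ldots,0]$. Thus the
irreducible $\p$-module $\V_\lambda$ is $S^+$. We define $\mu$ by
$\V_\mu=E\otimes S^-$.

Consider the algebras
$$U_n=\cU(\g_-),\qquad A_n=U_n/\g_{-2}U_n=\Sym(E\otimes V_n).$$
They and their modules are graded by the polynomial degree in $E$. Over either
algebra $\cU$ we have the map
\begin{equation}\label{d1}
d_1:\cU\otimes E\otimes S^-\to\cU\otimes S^+,\qquad
1\otimes x\otimes s\mapsto\sum_j(x\otimes e_j)\otimes e_j\cdot s .
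\end{equation}
Up to a multiple, it is the only $\GL(E)\times\Spin(n)$-equivariant
$\cU$-linear map between these modules, because $S^-$ occurs once in
$V_n\otimes S^+$. Its cokernel is denoted by $N$ for $\cU=A_n$ and by
$\tilde N$ for $\cU=U_n$. We identify $A_n$ with the constant coefficient
operators on $(\R^n)^k$. Then $\Hom_{A_n}(-,C^\infty)$ takes $d_1$ to the
operator $D$ on $(S^+)^*$-valued functions. For even $n$, the other
half-spinor module is obtained by a reflection.

The GVM $M_\p(\nu)=\cU(\g)\otimes_{\cU(\p)}\V_\nu$ is the free module
$U_n\otimes\V_\nu$. By \cite[\S4.4]{Fr1} there is a nonzero homomorphism
$M_\p(\mu)\to M_\p(\lambda)$, so $d_1$ over $U_n$ is a $\g$-homomorphism.

Let $G$ be the identity component of $\Spin(n+k,k)$ and $P$ the stabilizer of
a maximal isotropic subspace. Homomorphisms of GVM's are dual to $G$-invariant
operators on $G/P$ (\cite[\S2.4]{Fr1}). A complex of such operators is
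\emph{formally exact}, i.e.\ exact on infinite jets, if and only if the
complex of GVM's is exact. To \emph{descend} an operator means to restrict it
to the functions on $\g_-$ that are constant along $\g_{-2}$. On modules, this
is the functor $A_n\otimes_{U_n}-$.

\subsection{Bundles on the variety of pure spinors}\label{bundles}
Put $V=V_{2m}$. Let $X$ be one family of maximal isotropic subspaces of $V$,
let $R\subset V$ be the tautological bundle, so that $V/R=R^*$, and let $\cL$
be the square root of $\det R^*$. We choose the family with
$H^0(X,\cL)=S^+$. For half-integers $x_1>\dots>x_m$ put
$$T_x=\Sigma^{c(x)}R\otimes\cL,\qquad c_i(x)=x_i+i-\half,\qquad
q(x)=\#\{i<j:\ x_i+x_j>0\}.$$
Here $c(x)$ may have negative parts. The highest weight of $T_x$, shifted by
$(m-1,\ldots,0)$, is $(-x_m,\ldots,-x_1)$. Bott's theorem \cite{Bott}
therefore reads as follows.

\begin{theorem}[Bott]\label{bott}
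If two of the $|x_i|$ coincide, then $T_x$ has no cohomology. Otherwise its
only cohomology is an irreducible $\Spin(2m)$-module $\W_x$ in degree $q(x)$.
The shifted highest weight $\hat x$ of $\W_x$ consists of the $|x_i|$ in
decreasing order, the last one multiplied by $(-1)^{\#\{i:\,x_i>0\}}$.
\end{theorem}

By Pieri's rule, $\Lambda^pR\otimes T_x$ is the sum of the $T_y$ such that $y$
is strictly decreasing and arises from $x$ by adding $1$ to $p$ distinct
entries. For $\Lambda^pR^*\otimes T_x$ one subtracts $1$ instead.

We also need the perturbation lemma (see \cite{Cr}).

\begin{lemma}\label{hpl}
Let $(T,\bar\partial)$ be a complex and $H$ a complex with zero differential.
Let $\iota:H\to T$ and $\pi:T\to H$ be chain maps and $h$ a homotopy, with
$\pi\iota=1$, $\iota\pi=1+\bar\partial h+h\bar\partial$ and
$h^2=0$, $\pi h=0$, $h\iota=0$. Suppose that $\bar\partial+\partial$ is another
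differential on $T$ and that $h\partial$ is nilpotent. Then
\begin{equation}\label{d}
d=\sum_{r\ge0}\pi\,\partial\,(h\partial)^r\,\iota
\end{equation}
is a differential on $H$, and $(H,d)$ is homotopy equivalent to
$(T,\bar\partial+\partial)$.
\end{lemma}

\subsection{True Verma modules}
Let $M(\nu)$ be the Verma module and $L(\nu)$ its simple quotient. We write
$\eta\uparrow\nu$ if $\nu$ is reached from $\eta$ by a (possibly empty)
sequence of affine root reflections, each of which raises the weight. We use
the following facts on the category $\cO$ (\cite[\S\S3.11, 5.1]{Hu}).
If $L(\eta)$ is a composition factor of $M(\nu)$, then $\eta\uparrow\nu$.
By BGG reciprocity, the kernel of the projective cover of $M(\nu)$ is thus
filtered by modules $M(\eta)$ with $\nu\uparrow\eta\ne\nu$. Consequently
\begin{equation}\label{ext}
\Ext^1_\cO(M(\nu),K)=0\quad\text{if $K$ has no factor $L(\eta)$ with
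$\nu\uparrow\eta\neq\nu$.}
\end{equation}

\section{The graph corresponding to $k$ Dirac operators}

\subsection{Admissible sets}
Let $\cI=\{k-\half,k-\frac32,\ldots,-m+\half\}$. Its $m$-element subsets
$B=\{b_1>\dots>b_m\}$ correspond bijectively to the partitions $c(B)$ with at
most $m$ rows and $k$ columns. Let $a(B)$ be the transpose of $c(B)$. We write
$B'\le B$ if $b_i'\le b_i$ for all $i$, which is the inclusion of diagrams.

\begin{definition}
The set $B$ is \emph{admissible} if the numbers $|b_i|$ are distinct. In that
case we put
$$\ell(B)=|c(B)|-q(B),\qquad \V_B=\Sigma^{a(B)}E\otimes\W_B ,$$
where $|c|$ is the number of boxes. The vertices of the graph $\Gamma_{k,m}$
are the admissible sets. There is an arrow $B'\to B$ between two of them if
$B$ arises from $B'$ in one of the following ways.
\begin{enumerate}
\item[(I)] An element $b$ is replaced by $b+j$, where $j\ge1$ and the numbers
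$-(b+1),\ldots,-(b+j-1)$ all lie in $B'\setminus\{b\}$. This arrow has
\emph{order} $j$.
\item[(II)] Two elements $b,-b-1$ with $b>0$ are replaced by $b+1,-b$. This
arrow has \emph{order} $2$.
\end{enumerate}
\end{definition}

The order equals $|c(B)|-|c(B')|$ and is at most $m$. In (I), the numbers $b$
and $b+j$ have the same sign unless $b=-\half$ and $j=1$. Indeed, let
$b<0<b+j$. Neither $-b$ nor $-(b+j)$ lies strictly between $b$ and $b+j$,
because neither $b$ nor $b+j$ is in $B'\setminus\{b\}$. So $b+j=-b$, and $j>1$
would put both $\half$ and $-\half$ into $B'$.

The order on admissible sets is an interval in the Bruhat order of a
symplectic Grassmannian (cf.\ \cite{Pr}). We prove the property we need
directly.

\begin{lemma}\label{graded}
Each arrow increases $\ell$ by one. If $B'<B$ are admissible, there is a path
of arrows from $B'$ to $B$. Hence $B'<B$ implies $\ell(B')<\ell(B)$, and the
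difference is $1$ exactly if $B'\to B$.
\end{lemma}

\begin{proof}
In (I), the sum $b+x$ with another element $x$ changes its sign exactly if
$b<-x<b+j$, so $q$ increases by $j-1$. In (II), only the sum of the two moving
elements changes its sign, so $q$ increases by $1$. This proves the first
claim.

For the second claim it suffices to find an arrow $B'\to B''$ with $B''\le B$.
Let $i$ be the least index with $b'_i<b_i$, and put $x=b'_i$. No element of
$B'$ lies in $(x,b_i]$. If some half-integer $y\in(x,b_i]$ satisfies
$-y\notin B'\setminus\{x\}$, we replace $x$ by the least such $y$. This is an
arrow of type (I).

Otherwise $-x-1,\ldots,-b_i$ all lie in $B'\setminus\{x\}$. Write $-b_i=b'_l$.
Since $B$ is admissible and $b'_p=b_p$ for $p<i$, we have $l>i$, so $-x<b_i$.
Then $x>0$, for otherwise $-x\in(x,b_i]$ and $x\in B'\setminus\{x\}$. Put
$r=b_i-x$, so that $b'_{l-r+1}=-x-1$. We have $b_l\ge -b_i$, and equality is
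excluded by admissibility. Therefore $b_{l-r+1}\ge b_l+r-1\ge-x$. Replacing
$x,-x-1$ by $x+1,-x$ thus gives an arrow of type (II) with $B''\le B$.
\end{proof}

\begin{example}\label{first}
The least vertex is $\{-\half,\ldots,-m+\half\}$, with $\ell=0$ and
$\V_B=S^+$. In particular, $\ell\ge0$ on the whole graph. The only arrow from
this vertex replaces $-\half$ by $\half$ and leads to $\V_B=E\otimes S^-$.
From there, an arrow of type (II) leads to $\Sigma^{(2,1)}E\otimes S^-$. If
$k>m$, there is exactly one more vertex with $\ell=2$. It is obtained by
replacing $\half$ by $m+\half$, and
$$\V_B=\Lambda^{m+1}E\otimes\W,\qquad
\W\text{ of highest weight }(\tfrac32,\ldots,\tfrac32,-\tfrac32).$$
\end{example}

\begin{example}\label{stable}
Let $k\le m$. An admissible set then has the absolute values
$\half,\ldots,m-\half$, so $\W_B=S^\pm$. It is determined by the set
$Y\subset\{\half,\ldots,k-\half\}$ of its positive elements, and
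$$\ell(B)=\sum_{y\in Y}2y-\sum_{y\in Y}(y-\half)=\sum_{y\in Y}(y+\half).$$
\end{example}

For $k\ge m$, the greatest vertex is $\{k-\half,\ldots,k-m+\half\}$. Together
with Example \ref{stable}, this shows that the maximum of $\ell$ is always
\begin{equation}\label{length}
\ell_{\max}=kr-\binom r2,\qquad r=\min(k,m).
\end{equation}

\subsection{Position in the singular orbit}
Let $n=2m$, and let $\nu_B$ be the highest weight of the $\p$-module $\V_B$.
The numbers $c_i(B)-i+\half$ $(i\le m)$ and $j-\half-a_j(B)$ $(j\le k)$
partition $\cI$, as one sees by walking along the boundary of the diagram.
Hence
$$\nu_B+\delta=[\,\cI\setminus B\,|\,\hat B\,],$$
where $\cI\setminus B$ is written in decreasing order.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item The $\nu_B$ are exactly those $\p$-dominant weights $\nu$ on the affine
Weyl orbit of $\lambda$ for which the first $k$ coordinates of $\nu+\delta$
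lie in $\cI$.
\item If $\eta\uparrow\nu$ are $\p$-dominant weights on this orbit, then
$\eta_i\le\nu_i$ for $i\le k$. In particular, $\nu_B\uparrow\nu_{B'}$ implies
$B'\le B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinates of $\lambda+\delta$ and the elements of $\cI$ have the
same absolute values, counted with multiplicity. So if the first $k$
coordinates of $\nu+\delta$ form the set $\cI\setminus B$, the other ones have
the absolute values $|b_i|$. Dominance means that these are distinct and
decreasing, and that only the last coordinate may be negative. The number of
negative elements of $\cI\setminus B$ equals the number of positive elements
of $B$. Thus the total number of minus signs is even exactly for the sign
prescribed in $\hat B$.

(2) A raising reflection in $\epsilon_i+\epsilon_j$ increases both coordinates
involved. A raising reflection in $\epsilon_i-\epsilon_j$, $i<j$, either
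preserves the multiset of the first $k$ shifted coordinates or increases one
of its members. So no entry of the decreasing rearrangement of this multiset
can decrease. For $\eta=\nu_B$ and $\nu=\nu_{B'}$ we get $a(B')\subset a(B)$.
\end{proof}

\section{Resolution of $k$ Dirac operators}

\subsection{Construction of the complex}
Fix a real unit vector $v\in V$ and identify $V_{2m-1}$ with $V/\C v$. We
obtain surjections of algebras
\begin{equation}\label{three}
U_{2m}\to A_{2m}\to A_{2m-1}.
\end{equation}
Over the last algebra, $\W_B$ is regarded as a $\Spin(2m-1)$-module. It
decomposes without multiplicities, by the branching rule recalled in the proof
of Lemma \ref{typeII}; the components $d_{B,B'}$ below refer to the whole of
$\V_B$.

\begin{lemma}\label{construction}
Over each algebra $\cU$ in \eqref{three}, the cokernel of \eqref{d1} has an
equivariant free resolution
$$F_i(\cU)=\bigoplus_{\ell(B)=i}\cU\otimes\V_B ,$$
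and these resolutions are compatible with \eqref{three}. The component
$d_{B,B'}:\cU\otimes\V_B\to\cU\otimes\V_{B'}$ of the differential vanishes
unless $B'\to B$. In that case its coefficients are homogeneous, of degree
equal to the order of the arrow.
\end{lemma}

\begin{proof}
Let $x\in X$. The space $R_x$ is isotropic and does not contain $v$. So
$E\otimes R_x$ embeds into $\cU$ as a space of commuting elements. By the PBW
theorem, $\cU$ is a free right module over $\Sym(E\otimes R_x)$. Hence the
Koszul complex of bundles
\begin{gather*}
\mathcal K_p=\cU\otimes\Lambda^p(E\otimes R)\otimes\cL,\\
\partial(u\otimes y_1\wedge\dots\wedge y_p)=\sum_t(-1)^{t-1}uy_t\otimes
y_1\wedge\dots\widehat{y_t}\dots\wedge y_p ,
\end{gather*}
is exact on every fibre for $p>0$. In each polynomial degree it is a finite
complex of homogeneous holomorphic bundles of finite rank, and it splits
smoothly.

Let $T$ be the total complex of $(0,q)$-forms with values in $\mathcal K_p$,
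placed in homological degree $p-q$. Here $\partial$ is multiplied by $(-1)^q$,
so that it anticommutes with $\bar\partial$. Then $T$ is quasi-isomorphic to
the Dolbeault complex of $\mathcal K_0/\partial\mathcal K_1$. In particular,
$T$ has no homology in positive degrees.

Cauchy's formula gives
$$\Lambda(E\otimes R)\otimes\cL=\bigoplus_B\Sigma^{a(B)}E\otimes T_B ,$$
where $B$ runs over all $m$-element subsets of $\cI$. Choose metrics on $X$
and on the $T_B$ that are invariant under the compact group $\Spin(2m)$. Hodge
theory supplies the data of Lemma \ref{hpl}: $\iota$ is the inclusion of
harmonic forms, $\pi$ is the projection onto them, and $h$ is
$-\bar\partial^*$ composed with the Green operator. We extend these maps by
the identity on $\cU\otimes\Sigma^{a(B)}E$. By Theorem \ref{bott}, the
harmonic part of $T$ in degree $i$ is $F_i(\cU)$. Formula \eqref{d} defines on
it a $\cU$-linear equivariant differential. This differential is compatible
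with \eqref{three} and has no homology in positive degrees.

The maps $\iota,\pi,h$ preserve $B$. The map $\partial$ removes one box from
$c(B)$ and raises the degree in $\cU$ by one. So $d_{B,B'}\ne0$ implies
$B'<B$, and the coefficients have degree $|c(B)|-|c(B')|$. Since
$\ell(B')=\ell(B)-1$, Lemma \ref{graded} gives $B'\to B$.

By Example \ref{first}, the complex ends with
$\cU\otimes E\otimes S^-\to\cU\otimes S^+$. This map is nonzero: the complex
is exact at $F_1$, and the image of $F_2$ has coefficients of positive degree.
So it is a nonzero multiple of \eqref{d1}.
\end{proof}

\begin{theorem}\label{resolution}
For all $k\ge2$ and $n\ge3$, the complex $F_\bullet(A_n)$ is the minimal free
resolution of $N$. Its length is given by \eqref{length}, and $N$ is a
Cohen--Macaulay module. The complex is elliptic: its evaluation at any nonzero
$\xi\in(\R^n)^k$ is exact in all degrees.
\end{theorem}

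\begin{proof}
The resolution is minimal because all coefficients have positive degree. The
Clifford relations show that the polynomials $\langle\xi_i,\xi_j\rangle$
annihilate $N$. A nonzero real $\xi$ is thus outside the support of $N$. The
resolution localized at $\xi$ is split exact, which gives ellipticity.

At a point of the support, the $\xi_i$ lie in an isotropic subspace of
dimension $s=\min(k,\lfloor n/2\rfloor)$. Such subspaces form a variety of
dimension $s(n-s)-\binom{s+1}2$. So the codimension of the support is at least
$(k-s)(n-s)+\binom{s+1}2$. In each of the cases $s=k$, $(n,s)=(2m,m)$ and
$(n,s)=(2m-1,m-1)$, this number equals $\ell_{\max}$. The codimension never
exceeds the projective dimension, so the two are equal and $N$ is
Cohen--Macaulay.
\end{proof}

\begin{example}
For $k=3$ and $n=4$, Weyl's dimension formula gives the ranks
$2,6,20,30,18,4$ of the Cauchy--Fueter complex. For $k=4$ and $n=5$ or $6$,
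the graph has $20$ vertices and the ranks are
$$4,\ 16,\ 100,\ 368,\ 672,\ 660,\ 560,\ 416,\ 144,\ 20 .$$
\end{example}

\subsection{Nonvanishing of the arrows}
In the next two lemmas we work over $A=A_{2m}$.

\begin{lemma}\label{typeI}
If $B'\to B$ is of type {\rm(I)}, then $d_{B,B'}\ne0$.
\end{lemma}

\begin{proof}
Let $b=b'_i$ be replaced by $b+j$. The subsets between $B'$ and $B$ are the
sets $B_t$, $0\le t\le j$, in which $b$ is replaced by $b+t$. Only $B_0$ and
$B_j$ are admissible. Write $T_t=T_{B_t}$ and $a^t=a(B_t)$. Formula \eqref{d}
for $d_{B,B'}$ involves only the subquotient of $\mathcal K$ with the terms
$A\otimes\Sigma^{a^t}E\otimes T_t$. We apply $\Hom_{\GL(E)}(\Sigma^{a^j}E,-)$
to this subquotient. The skew diagram $a^j/a^t$ is a column, so the result is
a complex $K$ with
$$K_t=\Lambda^{j-t}V\otimes T_t .$$

(a) \emph{The differential of $K$.} Up to nonzero scalars, it is the Pieri
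inclusion $T_t\subset R\otimes T_{t-1}$ followed by the wedge product. Indeed,
the highest weight vector of a summand of $\Lambda(E\otimes R)$ is the wedge
product of the basis vectors indexed by the boxes of its diagram. Contraction
with one dual basis vector takes this vector for $B_t$ to the one for
$B_{t-1}$. So the relevant component of $\partial$ is a nonzero multiple of the
tensor product of the Pieri inclusions for $E$ and for $R$. The inclusion for
$E$ induces a $\GL(V)$-map $\Lambda^{j-t}V\otimes V\to\Lambda^{j-t+1}V$. This
map is onto, since $A$ is generated by $E\otimes V$, and $\Sigma^{a^t}E$ is the
only summand of $E\otimes\Sigma^{a^{t-1}}E$ whose diagram lies in $a^j$. Hence
it is a nonzero multiple of the wedge product.

By Lemma \ref{hpl}, the hypercohomology of $K$ is the homology of the two-term
complex $\W_B\to\Lambda^jV\otimes\W_{B'}$ given by $d_{B,B'}$. It therefore
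suffices to show that $\W_B$ does not occur in this hypercohomology.

(b) \emph{A filtration.} The sequence $0\to R\to V\to R^*\to0$ filters $K$ by
subcomplexes. The quotients $K^u$, $0\le u\le j$, have the terms
$$K^u_t=\Lambda^{j-u}R^*\otimes\Lambda^{u-t}R\otimes T_t,\qquad 0\le t\le u .$$
Each irreducible summand $T_x$ of $K^u_t$ is obtained from $B'$ by $j$ unit
steps. There are $t$ steps $+1$ in position $i$, one step $+1$ in each
position of a set $J$ with $|J|=u-t$, and $j-u$ steps $-1$. Suppose that $T_x$
has the cohomology $\W_B$, so that $x$ and $B$ have the same absolute values.
We claim that
\begin{equation}\label{claim}
J\subset\{i\}\quad\text{and}\quad u\ge1 .
\end{equation}

If $b=-\half$ and $j=1$, the single step preserves the sum of the absolute
values. It is then the step from $-\half$ to $\half$, and \eqref{claim} holds.

Otherwise $b$ and $b+j$ have a common sign $\varepsilon$, and the sum of the
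absolute values changes by $\varepsilon j$. So every step changes the absolute
value of its entry by $\varepsilon$. As all absolute values move in one
direction, the number of steps crossing a given positive integer is determined
by $B'$ and $B$. It is one for the integers between $|b|$ and $|b+j|$, and zero
for the others. Hence only the entries $b$ and $-(b+1),\ldots,-(b+j-1)$ can
move. The latter have the sign $-\varepsilon$, so their steps are $-1$. The
steps of $b$ are $+1$, and there is at least one, because $|b|$ is not an
absolute value of $B$. This proves \eqref{claim}.

(c) \emph{Cancellation.} By \eqref{claim}, no term of $K^0$ has $\W_B$ in its
cohomology. For $u\ge1$, the module $\W_B$ can come only from the top term
$K^u_u=\Lambda^{j-u}R^*\otimes T_u$ and from the summand
$\Lambda^{j-u}R^*\otimes T_u$ of $K^u_{u-1}$. By (a), the differential maps the
first isomorphically onto the second. They form an acyclic subcomplex of
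$K^u$, and no term of the quotient has $\W_B$ in its cohomology. So $\W_B$ is
absent from the hypercohomology of every $K^u$, and hence from that of $K$.
\end{proof}

\begin{lemma}\label{typeII}
If $B'\to B$ is of type {\rm(II)}, then $d_{B,B'}\ne0$.
\end{lemma}

\begin{proof}
We evaluate $F_\bullet(A)$ at $\xi=(0,\ldots,0,v)$. By
Theorem \ref{resolution}, we get an exact complex composed of the spaces
$\V_C$, for all admissible $C=\{x_1>\dots>x_m\}$. It is equivariant under
$\GL(k-1)\times\Spin(2m-1)$. We shall find an irreducible representation of
this group that occurs in $\V_{B'}$ and $\V_B$ and in no other $\V_C$.
Exactness of its isotypic component then forces $d_{B,B'}(\xi)\neq0$.

In our notation, the classical branching rules (\cite[Ch.~8]{GW}) say the
following.
\begin{itemize}
\item Label by integers $k-1\ge z_1>\dots>z_m\ge1-m$ the $\GL(k-1)$-module
whose diagram has the column lengths $z_i+i-1$. It occurs in $\Sigma^{a(C)}E$
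if and only if $x_i=z_i\pm\half$ for all $i$.
\item The $\Spin(2m-1)$-module whose shifted highest weight consists of
integers $\eta_1>\dots>\eta_{m-1}>0$ occurs in $\W_C$ if and only if each of
the $m$ intervals into which the $\eta_p$ cut $(0,\infty)$ contains exactly
one $|x_i|$.
\end{itemize}

Let $b,-b-1$ be the elements of $B'$ that move. Let $z_i$ be that one of the
two integers $b'_i\pm\half$ whose absolute value is closer to $b+\half$. Thus
$$|z_i|=|b_i'|+\half\ \text{ if }|b_i'|\le b,\qquad
|z_i|=|b'_i|-\half\ \text{ if }|b'_i|\ge b+1 .$$
The two moving elements give $z_i=\pm(b+\half)$. Apart from this coincidence,
the $|z_i|$ are distinct positive integers. So the $z_i$ are distinct, and
hence strictly decreasing. Moreover, $z_1=b_1-\half\le k-1$ and
$z_m=b'_m+\half\ge1-m$. Let $\eta$ consist of the $m-1$ different numbers
$|z_i|$. Exactly one of them lies between any two consecutive absolute values
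of $B'$. So the representation $(z,\eta)$ occurs in $\V_{B'}$ and in $\V_B$.

Suppose that it occurs in $\V_C$. In passing from $B'$ to $C$, the $i$-th
entry either stays fixed, or its absolute value crosses $|z_i|$. The number of
absolute values below each $\eta_p$ has to remain the same. An
$\eta_p\ne b+\half$ can be crossed by only one entry, so it is not crossed.
The number $b+\half$ is crossed by both moving elements or by neither. Hence
$C=B$ or $C=B'$.
\end{proof}

\begin{theorem}\label{arrows}
Over each of the algebras \eqref{three}, the component $d_{B,B'}$ is nonzero
if and only if $B'\to B$ is an arrow of $\Gamma_{k,m}$.
\end{theorem}

\begin{proof}
The last three lemmas prove this over $A_{2m}$, and hence over $U_{2m}$.
Passing to $A_{2m-1}$ means restricting to those $\xi$ whose components are
orthogonal to $v$. For an arrow, the nonzero polynomial $d_{B,B'}(\xi)$ has
degree at most $m$, so each of its monomials involves at most $m$ of the
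vectors $\xi_i$. It is therefore nonzero at some real $\xi$ with at most $m$
nonzero components. An element of $\Spin(2m)$ rotates these into $v^\perp$,
and the claim follows by equivariance.
\end{proof}

\section{Resolutions by generalized Verma modules}

\subsection{Even dimension}
Let $n=2m$. The terms of $F_\bullet(U_n)$ are sums of the GVM's $M_\p(\nu_B)$.
So far we know only that the differential commutes with $\g_-$ and $\g_0$. The
next lemma, which is modelled on \cite{EH}, will take care of $\g_1$ and
$\g_2$.

\begin{lemma}\label{lift}
Let $K$ be a $\g$-submodule of a finite sum of modules $M_\p(\nu_B)$. Suppose
that $K/\g_-K\simeq\V_{\nu^1}\oplus\dots\oplus\V_{\nu^r}$ as a $\g_0$-module,
and that $\nu^s\uparrow\nu^t$ holds only for $s=t$. Then there is a surjective
$\g$-homomorphism $\bigoplus_tM_\p(\nu^t)\to K$.
\end{lemma}

\begin{proof}
Number the weights so that their values on the grading element do not
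increase, and lift each $\V_{\nu^t}$ to a $\g_0$-submodule of $K$. Let $K_t$
be the $U_n$-span of the first $t$ lifts. The eigenvalues of the grading
element on $K$ are bounded above, so $K_r=K$.

If $K_{t-1}$ is a $\g$-submodule, then $\V_{\nu^t}$ lies in the top eigenspace
of $K/K_{t-1}$, so it is killed there by $\g_1\oplus\g_2$. By induction, every
$K_t$ is a $\g$-submodule and $K_t/K_{t-1}$ is a quotient of $M(\nu^t)$.

Each composition factor $L(\eta)$ of $K$ thus satisfies $\eta\uparrow\nu^s$
for some $s$. By the assumption, none satisfies $\nu^t\uparrow\eta\ne\nu^t$.
By \eqref{ext}, the surjection $M(\nu^t)\to K_t/K_{t-1}$ lifts to a map
$M(\nu^t)\to K_t$. This map factors through $M_\p(\nu^t)$, because $\g_0$ acts
locally finitely on $K$. The sum of these maps is onto.
\end{proof}

\begin{theorem}\label{even}
Let $n=2m\ge4$ and let $k\ge2$ be arbitrary. Then $F_\bullet(U_n)$ is an exact
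sequence of $\g$-modules
$$0\to C_{\ell_{\max}}\to\dots\to C_1\to C_0\to\tilde N\to0,\qquad
C_i=\bigoplus_{\ell(B)=i}M_\p(\nu_B).$$
Its component $M_\p(\nu_B)\to M_\p(\nu_{B'})$ is nonzero exactly if $B'\to B$,
and the dual operator then has the order of this arrow. The dual complex of
$G$-invariant operators is formally exact, and it descends to the minimal
resolution of $D$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{construction} and Theorems \ref{resolution} and
\ref{arrows}, we only have to show that each $d_i:C_i\to C_{i-1}$ is a
$\g$-homomorphism. This is known for $i=1$. Suppose that it holds for $d_i$,
so that $K=\ker d_i$ is a $\g$-submodule of $C_i$.

By exactness, $d_{i+1}$ identifies $K$ with $C_{i+1}/d_{i+2}C_{i+2}$. Since
$d_{i+2}C_{i+2}\subset\g_-C_{i+1}$, we get
$$K/\g_-K\simeq\bigoplus_{\ell(B)=i+1}\V_B .$$
By Lemmas \ref{orbit} and \ref{graded}, no two different weights in this sum
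are related by $\uparrow$. So Lemma \ref{lift} gives a surjective
$\g$-homomorphism $\varphi:C_{i+1}\to K$.

The module $C_{i+1}$ is free over $U_n$ and completely reducible over $\g_0$.
Hence $d_{i+1}=\varphi\circ\theta$ for an endomorphism $\theta$ of $C_{i+1}$
that commutes with $\g_-$ and $\g_0$. Now $U_n$ is a polynomial representation
of $\GL(E)$, so $\V_B$ can occur in $U_n\otimes\V_{B''}$ only if
$a(B'')\subset a(B)$. If $\ell(B'')=\ell(B)$, this forces $B''=B$ by
Lemma \ref{graded}. For reasons of degree, $1\otimes\V_B$ is the only copy of
$\V_B$ in $U_n\otimes\V_B$. Thus $\theta$ is a scalar on each summand
$M_\p(\nu_B)$, and $d_{i+1}$ is a $\g$-homomorphism.
\end{proof}

The \emph{BGG graph} of \cite[\S3.4]{Fr1} has an arrow $\nu'\to\nu$ if there
is a nonzero homomorphism $M_\p(\nu)\to M_\p(\nu')$, but no chain of nonzero
homomorphisms from $M_\p(\nu)$ to $M_\p(\nu')$ through a third GVM.

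\begin{corollary}
For even $n$ and any $k$, the full subgraph of the BGG graph on the weights
$\nu_B$ is $\Gamma_{k,m}$.
\end{corollary}

\begin{proof}
A nonzero homomorphism $M_\p(\eta)\to M_\p(\nu)$ implies $\eta\uparrow\nu$. By
Lemma \ref{orbit}, a chain from $M_\p(\nu_B)$ to $M_\p(\nu_{B'})$ exists only
if $B'\le B$, and all its weights are of the form $\nu_{B''}$ with
$B'\le B''\le B$. The claim now follows from Lemma \ref{graded} and
Theorem \ref{even}.
\end{proof}

\subsection{Odd dimension}
Let $n=2m-1$. For $Y\subset\{\half,\ldots,k-\half\}$, we define $\nu_Y+\delta$
by changing the signs of the elements of $Y$ in \eqref{lambda} and putting the
first $k$ coordinates in decreasing order. These weights are the vertices of
Franek's graph $S_k$. Put $\ell(Y)=\sum_{y\in Y}(y+\half)$.

Part (1) of the next theorem is a parabolic version of the resolution of
Gabber and Joseph \cite{GJ}. We deduce it from theorems of Soergel and
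Lepowsky.

\begin{theorem}\label{odd}
Let $n=2m-1\ge3$ and $k\ge2$.
\begin{enumerate}
\item The module $\tilde N$ is irreducible. It has a resolution by the modules
$C_i=\bigoplus_{\ell(Y)=i}M_\p(\nu_Y)$ whose components are standard
homomorphisms. The dual complex is thus formally exact.
\item If $k\le m$, this complex descends to the minimal resolution of $D$.
\item If $k>m$, there is a polynomial $f=(f_1,\ldots,f_k)$ on $(\R^n)^k$ that
is not locally of the form $Du$ and has the following property. If $Q$ is any
left invariant differential operator on $\exp\g_-$ that annihilates the image
of the operator dual to $d_1$, then the descent of $Q$ annihilates $f$. In
particular, no $G$-invariant complex starting with the operator dual to $d_1$
descends to a resolution of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{lambda}, the roots whose coroots are integral on
$\lambda+\delta$ are the short roots and the roots
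$\pm\epsilon_i\pm\epsilon_j$ with $i,j$ on the same side of the bar. They form
the root system of $\g'=\so(2k+1,\C)\oplus\so(n,\C)$, and $\lambda+\delta$ is
strictly dominant for it. Its simple roots are $\epsilon_k$ and the simple
roots of $\g_0$. Let $W'$ be its Weyl group.

Soergel's theorem (\cite[Theorem 11]{So}, see also \cite[\S13.13]{Hu}) says
that a regular block of $\cO$, together with the labelling of its Verma
modules, depends only on its integral Weyl group as a Coxeter group. So there
is an equivalence from the principal block of $\g'$ to the block of $\lambda$
that sends $M(w\cdot0)$ to $M(w\cdot\lambda)$ for all $w\in W'$.

Let $\p'\subset\g'$ be the parabolic subalgebra with the Levi factor
$\gl(k,\C)\oplus\so(n,\C)$. A GVM is the quotient of $M(\nu)$ by the sum of
the submodules $M(s_\alpha\cdot\nu)$, where $\alpha$ runs over the simple
roots of the Levi factor. Homomorphisms between Verma modules are unique up to
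a multiple. Hence the equivalence sends $M_{\p'}(w\cdot0)$ to
$M_\p(w\cdot\lambda)$, and standard homomorphisms to standard ones.

By Lepowsky's theorem \cite{Le}, the trivial $\g'$-module has a resolution
composed of standard homomorphisms. Its $i$-th term is the sum of the
$M_{\p'}(w\cdot0)$ over the minimal coset representatives $w$ of length $i$.
These representatives are the elements with $w\cdot\lambda=\nu_Y$, and their
lengths are $\ell(Y)$. Applying the equivalence, we get a resolution
$C_\bullet$ of $L(\lambda)$. It ends with a nonzero map
$M_\p(\mu)\to M_\p(\lambda)$, which is a multiple of $d_1$. So
$\tilde N=L(\lambda)$.

(2) Let $B$ correspond to $Y$ as in Example \ref{stable}. Then
$\ell(B)=\ell(Y)$, and the first $k$ coordinates of $\nu_Y+\delta$ form the
set $\cI\setminus B$. So $\V_{\nu_Y}$ is the restriction of $\V_B$. The
resolutions $C_\bullet$ of $\tilde N$ and $F_\bullet(A_n)$ of $N$ thus have
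the same graded spaces of generators. Consequently the Hilbert series satisfy
$$H_{\tilde N}(t)=H_N(t)\,(1-t^2)^{-\binom k2}.$$
Consider the central subalgebra $Z=\Sym(\g_{-2})$ of $U_n$. Since
$N=\tilde N/\g_{-2}\tilde N$, a graded linear lifting of $N$ gives a
surjection $Z\otimes N\to\tilde N$. The two sides have the same Hilbert
series, so $\tilde N$ is free over $Z$. The complex $C_\bullet$ is then a free
$Z$-resolution of a free module, and it stays exact modulo $\g_{-2}$. The
resulting resolution of $N$ has the same ranks as $F_\bullet(A_n)$, so it is
minimal.

(3) Let $K$ be the kernel of $d_1$ over $A_n$, and let $K'\subset K$ be the
image of the kernel of $d_1$ over $U_n$. The rows of the descent of any $Q$
lie in $K'$. The only $Y$ with $\ell(Y)=2$ is $\{\frac32\}$. By (1), $K'$ is
therefore a quotient of $A_n\otimes\Sigma^{(2,1)}E\otimes S^-$, which contains
no copy of $\Lambda^{m+1}E$. On the other hand, $K$ contains such a copy, by
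Theorem \ref{resolution} and Example \ref{first}. So $K'\ne K$.

Polynomials form the graded dual of $A_n$. Hence there is a homogeneous
polynomial $f$ that is orthogonal to $K'$ but not to $K$. Since $K'$ is a
submodule, all operators in $K'$ annihilate $f$. Some operator in $K$ does
not, although it annihilates every $Du$.
\end{proof}

\section{Translation to differential equations}

Let $\Omega\subset(\R^n)^k$ be open and convex. By the Ehrenpreis--Malgrange
theorem (\cite[\S7.6]{Ho}), the functor $\Hom_{A_n}(-,C^\infty(\Omega))$ is
exact on finitely generated modules. So Theorem \ref{resolution} gives the
following.

\begin{corollary}\label{convex}
For all $k\ge2$ and $n\ge3$, the sequence
$$C^\infty(\Omega,(S^+)^*)\xrightarrow{D}C^\infty(\Omega,(E\otimes S^-)^*)
\to\bigoplus_{\ell(B)=2}C^\infty(\Omega,\V_B^*)\to\dots\to0$$
is exact.
\end{corollary}

Finally, we write down its second operator. Let $S$ be the whole space of
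spinors, and let $\nabla_i$ be the $V_n$-valued gradient in the $i$-th
variable. Let $\Pi$ be the projection of $\Lambda^mV_n\otimes S$ onto the
irreducible summands with the highest weights
$(\frac32,\ldots,\frac32,\pm\frac32)$. For even $n$ there is one such summand
for each half-spinor module. For odd $n$ there is only one, with the sign $+$.

\begin{theorem}\label{compatibility}
Let $f_1,\ldots,f_k\in C^\infty(\Omega,S)$. The system $D_iu=f_i$ has a smooth
solution if and only if
\begin{equation}\label{radial}
(D_iD_j+D_jD_i)f_l=D_l(D_if_j+D_jf_i)
\end{equation}
for all $i,j,l$, and
\begin{equation}\label{exceptional}
\sum_{t=0}^m(-1)^t\,\Pi\bigl(\nabla_{i_0}\wedge\dots
\widehat{\nabla_{i_t}}\dots\wedge\nabla_{i_m}\otimes f_{i_t}\bigr)=0
\end{equation}
for all $i_0<\dots<i_m$. For $k\le m$ the second family is empty. For $k>m$ it
does not follow from the first one.
\end{theorem}

\begin{proof}
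Let $f_i=D_iu$. Then \eqref{radial} holds because $D_iD_j+D_jD_i$ is a scalar
operator; these are the well known radial relations of \cite{SSSV}. The left
side of \eqref{exceptional} is alternating in the $m+1$ gradients. So it is
the image of $\nabla_{i_0}\wedge\dots\wedge\nabla_{i_m}\otimes u$ under an
equivariant map from $\Lambda^{m+1}V_n\otimes S$ to the range of $\Pi$. Since
$n-m-1$ is less than the rank of $\so(n,\C)$, every weight of
$\Lambda^{m+1}V_n\simeq\Lambda^{n-m-1}V_n$ has a zero coordinate. Thus
$(\frac32,\ldots,\pm\frac32)$ is not a weight of $\Lambda^{m+1}V_n\otimes S$,
and the map is zero. Both conditions are therefore necessary.

For the converse we treat each half-spinor module separately. By
Corollary \ref{convex}, it suffices to show that the two families generate
$K=\ker d_1$ over $A_n$. By Theorem \ref{resolution} and Example \ref{first},
$K$ is minimally generated by $\Sigma^{(2,1)}E\otimes S^-$ in degree $3$ and
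by $\Lambda^{m+1}E\otimes\W$ in degree $m+1\ge3$. The module $\W$ stays
irreducible for odd $n$, by the branching rule.

The relations \eqref{radial} span a nonzero invariant subspace of $K$ in
degree $3$. Its $\GL(E)$-types occur in $\Sym^2E\otimes E$, so it is the first
space of generators. For $k>m$, the relations \eqref{exceptional} span a
nonzero invariant subspace of $K$ of type $\Lambda^{m+1}E$. This type does not
occur in $A_n\otimes\Sigma^{(2,1)}E$. So the subspace is the second space of
generators, and it is not contained in the submodule generated by the first.
As in the proof of Theorem \ref{odd}(3), there is then a polynomial that
satisfies \eqref{radial} but not \eqref{exceptional}.
\end{proof}

The second operator of the elliptic sequence in \cite{ShW} is given by
\eqref{radial}. So that sequence is locally exact at $(f_1,\ldots,f_k)$ if and
only if $k\le\lceil n/2\rceil$.

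\begin{thebibliography}{99}
\bibitem{Baston} R.~J. Baston, \emph{Quaternionic complexes}, J. Geom. Phys.
8 (1992).
\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66
(1957).
\bibitem{CSSS} F. Colombo, I. Sabadini, F. Sommen, D.~C. Struppa,
\emph{Analysis of Dirac systems and computational algebra}, Birkh\"auser, 2004.
\bibitem{Cr} M. Crainic, \emph{On the perturbation lemma, and deformations},
arXiv:math/0403266.
\bibitem{EH} T.~J. Enright, M. Hunziker, \emph{Resolutions and Hilbert series
of determinantal varieties and unitary highest weight modules}, J. Algebra 273
(2004).
\bibitem{Fr1} P. Franek, \emph{Several Dirac operators in parabolic geometry},
doctoral thesis, arXiv:0708.1244.
\bibitem{Fr2} P. Franek, \emph{Generalized Dolbeault sequences in parabolic
geometry}, arXiv:0710.0093.
\bibitem{GJ} O. Gabber, A. Joseph, \emph{On the Bernstein--Gelfand--Gelfand
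resolution and the Duflo sum formula}, Compositio Math. 43 (1981).
\bibitem{GW} R. Goodman, N.~R. Wallach, \emph{Symmetry, representations, and
invariants}, Springer, 2009.
\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in
several variables}, 3rd ed., North-Holland, 1990.
\bibitem{Hu} J.~E. Humphreys, \emph{Representations of semisimple Lie algebras
in the BGG category $\cO$}, AMS, 2008.
\bibitem{Kr} L. Krump, \emph{A resolution for the Dirac operator in four
variables in dimension 6}, Adv. Appl. Clifford Algebr. 19 (2009).
\bibitem{KS} L. Krump, V. Sou\v cek, \emph{A complex for the Dirac operator in
several variables in dimension 4}, arXiv:2401.06554.
\bibitem{Le} J. Lepowsky, \emph{A generalization of the
Bernstein--Gelfand--Gelfand resolution}, J. Algebra 49 (1977).
\bibitem{Pr} R.~A. Proctor, \emph{Classical Bruhat orders and lexicographic
shellability}, J. Algebra 77 (1982).
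\bibitem{SSSV} I. Sabadini, F. Sommen, D.~C. Struppa, P. Van Lancker,
\emph{Complexes of Dirac operators in Clifford algebras}, Math. Z. 239 (2002).
\bibitem{Sa1} T. Sala\v c, \emph{$k$-Dirac operator and parabolic geometries},
arXiv:1201.0355.
\bibitem{Sa2} T. Sala\v c, \emph{$k$-Dirac complexes}, SIGMA 14 (2018), 012.
\bibitem{Sa3} T. Sala\v c, \emph{Resolution of the $k$-Dirac operator},
arXiv:1705.10168.
\bibitem{SW} S.~V Sam, J. Weyman, \emph{Littlewood complexes and analogues of
determinantal varieties}, arXiv:1303.0546.
\bibitem{ShW} Y. Shi, W. Wang, \emph{The Hartogs--Bochner extension for
monogenic functions of several vector variables and the Dirac complex},
arXiv:2412.12689.
\bibitem{So} W. Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln
\"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies},
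Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
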